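\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CV}{\mathcal{C}_{\mathcal{V}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{$KBc$ algebra and the gauge invariant overlap\\ at all Virasoro levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large level behavior of the Virasoro $L_0$ expansion of the gauge invariant overlap for solutions in the $KBc$ algebra. For the Erler-Schnabl and Jokel solutions, the term of even level $L$ is $\frac14L^{-9/4}e^{\pi\sqrt L/2}\big(\cos\frac{\pi L}{4}+o(1)\big)$ in units of the disk tadpole, and the generating function has the unit circle as a natural boundary. Binomial averages of the partial sums nevertheless converge to the tadpole. For Schnabl's solution we prove that the series itself converges to the tadpole. These statements follow from general results on superpositions of wedge states with ghost insertions.
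\end{abstract}

\tableofcontents

\section{Introduction}

The tachyon vacuum of cubic open string field theory \cite{Witten} has several analytic representatives in the $KBc$ algebra \cite{Okawa}, among them the solutions of Schnabl \cite{Schnabl}, of Erler and Schnabl \cite{ES}, and of Jokel \cite{Jokel}. A basic test of such a solution is the gauge invariant overlap $\langle I|\V(i)|\Psi\rangle$ \cite{HI,GRSZ}, which measures the change in the closed string tadpole \cite{Ellwood}. Its analytic value takes a few lines to compute. It is much harder to decide whether this value can be recovered from the Fock space components of $\Psi$, which are the only data that level truncation provides.

For Schnabl's solution, Kawano, Kishimoto and Takahashi \cite{KKT} summed the $L_0$ expansion of the overlap to level 14 and found close agreement with the analytic value. They also pointed out that the analytic computation involves two limits which do not commute, because the answer appears to come from a phantom term that vanishes at every finite level. Arroyo \cite{Arroyo} showed that the sliver frame $\mathcal L_0$ expansion of the overlap terminates, and computed the $L_0$ expansion for the Erler-Schnabl and Jokel solutions to level 24. The terms he found grow, while Pad\'e approximants give about $97\%$ of the expected value.

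A similar growth had been seen in the energy by Erler and Schnabl \cite{ES}. They related it to wedge states close to the identity string field, and studied it in a toy model solved by elliptic functions. Erler \cite{Erler} later classified identity-like behavior by an expansion at large $K$. For the solutions themselves, as far as we know, all statements about convergence, divergence or resummation of the $L_0$ series rest on finitely many numerical coefficients.

In this work we treat all levels at once. Let $A_L$ be the contribution of level $L$ in units of the tadpole. We obtain three results.

First, for a large class of string fields we find the asymptotic form of $A_L$, equation (\ref{main}). For both the Erler-Schnabl and the Jokel solution it reads
\begin{equation}\label{ESJ}
A_L=\frac{e^{\pi\sqrt L/2}}{4L^{9/4}}\Big[\cos\frac{\pi L}{4}+o(1)\Big],\qquad L\ \text{even}.
\end{equation}
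The series therefore diverges faster than any power of the level. Its generating function cannot be continued across any arc of the unit circle. The same happens for solutions that fall off as an arbitrarily high power of $K$.

Second, for Schnabl's solution the ordinary sum $\sum_LA_L$ converges and equals one.

Third, for every field in our class the binomial averages of the partial sums converge to the analytic value, with the error bound (\ref{euler}). This gives a linear substitute for Pad\'e approximants whose convergence is guaranteed.

The only physical input is the standard gluing rule of conformal field theory \cite{LPP}. The estimates combine distortion theorems for univalent functions with the circle method \cite{HR}.

Section 2 fixes the notation. Section 3 derives the generating function of the $A_L$, and section 4 estimates it near the unit circle. Section 5 contains the first result and section 6 the other two. Section 7 lists the questions that remain open.

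\section{The level expansion: conventions and definitions}

We use the sliver coordinate $y=f(\zeta)=\frac2\pi\arctan\zeta$, so that $\Omega=e^{-K}$ is the $SL(2,\mathbb R)$ vacuum. The basic fields obey
\begin{equation}
B^2=c^2=[K,B]=0,\qquad\{B,c\}=1,\qquad QB=K,\qquad Qc=cKc .
\end{equation}
Our building block, and the abbreviations that go with it, are
\begin{equation}
\psi=\Omega^{a_1}cB\,\Omega^{m}c\,\Omega^{a_2},\qquad t=a_1+m+a_2,\qquad r=1+t,\qquad t_*=\min(|t|,1).
\end{equation}
Since $cBc=c$, the case $m=0$ gives a single ghost insertion. We consider string fields
\begin{equation}\label{class}
\Psi=\int d\mu(a_1,m,a_2)\,\psi+Q\text{-exact},\qquad\int r^p\,d|\mu|<\infty\quad\text{for all }p,
\end{equation}
where $\mu$ is a complex measure on $[0,\infty)^3$. A product measure gives $F_1(K)\,cBF_2(K)c\,F_3(K)$, where the $F_i$ are the Laplace transforms of the three factors.

Let $\V=c\tilde cV^{\rm m}$ with $V^{\rm m}$ a $(1,1)$ matter primary, and write $\langle\V|=\langle I|\V(i)$. We measure overlaps in units of the tadpole $\CV=\langle\V(i\infty)c(0)\rangle_{C_1}$ on the cylinder of unit circumference. The level is $L=L_0+1$, and the $A_L$ are defined by
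\begin{equation}
\langle\V|z^{L_0}\Psi\rangle=\CV\,G_\Psi(z),\qquad G_\Psi(z)=\sum_{L\ge0}A_L(\Psi)\,z^{L-1}.
\end{equation}
Exact terms drop out of each $A_L$, because $[Q,L_0]=0$. The analytic value of the overlap is \cite{ES,Arroyo}
\begin{equation}
\langle\V|\Psi\rangle=\CV\,W,\qquad W=\int d\mu\,(a_1+a_2).
\end{equation}

Up to exact terms, the Erler-Schnabl and Jokel solutions are
\begin{align}
\Psi_{\rm ES}&=\frac1{\sqrt{1+K}}\,c\,\frac1{\sqrt{1+K}},\\
\Psi_{\rm Jok}&=\frac14\Big(\frac1{1+K}c+c\frac1{1+K}+c\frac B{1+K}c+\frac1{1+K}c\frac1{1+K}\Big).
\end{align}
Both are of the form (\ref{class}), with $W=1$. Schnabl's solution is
\begin{equation}\label{sch}
\Psi_{\rm Sch}=\lim_{M\to\infty}\Big[\psi_M-\sum_{m=0}^{M-1}\partial_m\psi_m\Big],\qquad\psi_m=\Omega^{1/2}cB\,\Omega^mc\,\Omega^{1/2}.
\end{equation}
To treat it we will need complex $m$. We call the widths \emph{admissible} if either $a_1,m,a_2\ge0$, or $a_1=a_2=\frac12$ and $|\arg m|\le\pi/4$.

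Throughout, $\epsilon=-\log|z|$. The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line. They are independent of $z$, the level and the widths, but may depend on $\mu$ and on auxiliary numbers that are held fixed. We write $A\asymp A'$ if $\kappa A\le A'\le CA$.

\section{The gauge invariant overlap: the exact generating function}

We use the doubling trick. The contraction of $\psi$ with a test state is a correlator on the cylinder $y\sim y+r$, completed to a sphere by the points $y=\pm i\infty$. The test state sits at $y=0$ with local coordinate $\zeta$. The ghosts sit at
\begin{equation}
y_1=\tfrac12+a_1,\qquad y_2=r-\tfrac12-a_2,
\end{equation}
and the vertical $B$ line runs between them.

Contracting with $\langle\V|z^{L_0}$ removes the hole $|\zeta|<|z|$ and sews its boundary to itself by
\begin{equation}\label{seam}
\zeta\sim-z^2/\zeta .
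\end{equation}
The result is a sphere $\Sigma$. The boundary of the hole becomes an arc, which we call the \emph{seam}. Its endpoints $p_\pm$, at $\zeta=\pm iz$, carry $\V$. By the gluing rule, the level expansion is the Laurent expansion in $z$ of the correlator on $\Sigma$. There are no anomalous factors, since the total central charge and the weights of $\V$ vanish.

Let $X$ be the conformal map of $\Sigma\setminus\{p_\pm\}$ onto $\mathbb C/\mathbb Z$ with $X(p_\pm)=\pm i\infty$. It is unique up to an additive constant. It has a single valued branch off the seam, and $\oint dX=\pm1$ on a loop that crosses the seam once. We write $X'=dX/dy$. This derivative never vanishes.

For $\epsilon\le1$ the hole lies in $|\re y|\le f(e^{-\epsilon})<\frac12-\frac\epsilon4$. Hence $\Sigma$ exists for all complex $t$ with $\re t>-\epsilon/2$. It is made of two disks glued by a map that is holomorphic in $(z,t)$, so $X'$ is holomorphic in these parameters \cite{AB}.

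In the frame $X$ a single ghost has the correlator $\CV$, so in the frame $y$ it has the correlator $\CV/X'(y)$. To include $B$, cut the cylinder along the $B$ line and take the fundamental domain containing the hole at $y=0$. In this domain the ghosts are at $\frac12+a_1$ and $-\frac12-a_2$, which do not depend on $m$.

The vector field $v=\partial_mX/X'$ is holomorphic on the cut surface and vanishes at $p_\pm$. Differentiating $X(y+r)=X(y)$ shows that $v$ jumps by one unit across the cut. Thus $B$ is the integral of $vb$ around the cut. The product $vb$ is regular at $p_\pm$ and decays exponentially at $y=\pm i\infty$, so deforming the contour leaves only the residues at the two ghosts. They give $\CV[v(y_2)/X'(y_1)-v(y_1)/X'(y_2)]$, where $cBc=c$ fixes the overall sign. We obtain
\begin{equation}\label{G}
G_\psi(z)=\frac{\partial_m\Delta X}{X'(y_1)X'(y_2)},\qquad\Delta X=\int_{y_1}^{y_2}X'(y)\,dy ,
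\end{equation}
with the derivative taken at fixed $a_1,a_2,z$. The function $zG_\psi$ is holomorphic in $|z|<1$. The change $z\to-z$ exchanges $p_\pm$ and reverses the sign of $X$, so only even levels occur.

As a check, for small $z$ we have $X\simeq-\frac{4z}{\pi r}\cot\frac{\pi y}r$. For the state $\psi_m$ of (\ref{sch}), equation (\ref{G}) then gives
\[
A_0=\frac r2\sin^2\frac\pi r\,\Big(1-\frac r{2\pi}\sin\frac{2\pi}r\Big).
\]
This is the known tachyon coefficient \cite{Schnabl,KKT} multiplied by $\langle\V|c_1|0\rangle/\CV=\pi/2$.

We will often use the value for one ghost in the middle of the wedge,
\begin{equation}
g(z,t)=1/X'(r/2),\qquad g_0(z)=g(z,0).
\end{equation}
The function $g_0$ belongs to the identity-like field $\Psi=c$. As in the toy model of \cite{ES}, it is elliptic. The same folded strip appears in \cite{TZ}. At $t=0$ the surface is the quotient of the punctured $\zeta$ plane by (\ref{seam}) and $\zeta\sim-1/\zeta$. The invariant differential with the required poles is
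\[
dX=\frac2\pi\sum_{k\in2\mathbb Z+1}\frac{z^k\,d\zeta}{1+z^{2k}\zeta^2}.
\]
At $\zeta=1$ we have $d\zeta/dy=\pi$, and the sum becomes Jacobi's Lambert series for $\vartheta_2^2$ with nome $z^2$. Therefore
\begin{equation}\label{g0}
g_0(z)=\frac1{\vartheta_2(z^2)^2}=\frac1{4z}\Big(\sum_{j\ge0}z^{2j(j+1)}\Big)^{-2}.
\end{equation}

We call $z_0$ a \emph{cusp of order $n$} if $z_0^2$ is a primitive $n$th root of unity and $4$ divides $n$. Cusps are dense on the unit circle. We need two consequences of modularity. First, for $\epsilon\le1$, either $|g_0(z)|\le C$ or there is a cusp with
\begin{equation}\label{modular}
z=z_0e^{-s},\qquad|g_0(z)|\le C\exp\Big(\frac{\pi^2}{n^2}\re\frac1s\Big),
\end{equation}
where $C$ is an absolute constant.

To see this, put $z^2=e^{i\pi\tau}$ and move $\tau$ to a point $\tau'$ of the standard fundamental domain, by a modular transformation with denominator $\gamma\tau+\gamma'$. The three functions $(\im\tau)^{1/2}|\vartheta_j|^2$, $j=2,3,4$, are permuted, and $j=2$ is preserved exactly when $\gamma$ is even. In the fundamental domain $|\vartheta_3|\asymp|\vartheta_4|\asymp1$ and $|\vartheta_2|^2\asymp e^{-\pi\im\tau'/2}$. We also have $\im\tau'\ge\im\tau$. For even $\gamma$, the point $\tau=-\gamma'/\gamma$ is a cusp of order $n=2|\gamma|$, and $\im\tau'=\frac{2\pi}{n^2}\re\frac1s$. This gives (\ref{modular}).

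Second, at the four cusps of order $4$, namely $z_0^4=-1$, the transformation law gives
\begin{equation}\label{g04}
zg_0(z)=\frac s\pi\,e^{\pi^2/(16s)}\big(1+O(s)\big),\qquad s\to0,\quad|\arg s|\le\pi/4 .
\end{equation}

\section{The gauge invariant overlap: estimates near the unit circle}

A disk in a local coordinate, continued across the gluings if necessary, is called \emph{embedded} if it maps injectively into $\Sigma\setminus\{p_\pm\}$. On an embedded disk of radius $\rho$, both $X$ and $e^{2\pi iX}$ are univalent, and the latter omits zero. The theorems of Koebe and Bieberbach \cite{Ahlfors} give, at the center,
\begin{equation}\label{koebe}
|X'|\le\frac2{\pi\rho},\qquad\Big|\frac{X''}{X'}\Big|\le\frac4\rho .
\end{equation}
Suppose that each point of a path of length $\ell$ is the center of an embedded disk of radius $\rho(y)$. Then $\log|X'|$ varies along the path by at most $4\int|dy|/\rho$. If the path contains a loop crossing the seam once, then $|X'|\ge1/\ell$ somewhere on it. Hence, everywhere on such a path,
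\begin{equation}\label{chain}
\frac1{|X'|}\le\ell\exp\Big(4\int\frac{|dy|}\rho\Big).
\end{equation}
We use these facts to derive four estimates, always with $0<\epsilon\le1$.

\subsection{A bound on the whole circle}

For admissible widths with $t\neq0$,
\begin{equation}\label{crude}
|G_\psi(z)|\le(|r|/d)^C\,e^{C/t_*},\qquad d=\min(1,\epsilon+a_1,\epsilon+a_2).
\end{equation}
To prove this, choose $\zeta_1$ on $|\zeta|=|z|$ whose argument differs by at least $\pi/6$ from those of the six points $\pm i,\pm iz,\pm iz^2$. Then $\zeta_1$ and $\zeta_2=-z^2/\zeta_1$ stay away from each other and from the imaginary axis. The seam point that they represent is the center of an embedded disk of radius $\kappa t_*$.

Join each $f(\zeta_j)$ to $y=r/2$ in three legs: radially to $|\zeta|=1$, then parallel to $t$ as far as the middle line of the wedge, and then vertically. The first and third legs have bounded length and $\rho\ge\kappa t_*$. On the second, $\rho\ge\kappa(t_*+\text{distance to the edge of the wedge})$. We get a loop crossing the seam once, with $\int|dy|/\rho\le C/t_*+C\log(2|r|)$.

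The segments from $r/2$ to $y_1$ and $y_2$ add at most $C\log(2|r|/d)$ to this integral. So (\ref{chain}) bounds $1/|X'(y_j)|$ by the right hand side of (\ref{crude}). Finally, (\ref{koebe}) gives $|\Delta X|\le C|r|/d$ when $m$ varies in a complex disk of radius $\kappa d$. Cauchy's estimate gives $|\partial_m\Delta X|\le C|r|/d^2$, and (\ref{crude}) follows.

Combining (\ref{crude}) for $t\ge1$ with continuity for $t\le1$, we see that $|zG_\psi|\le Cr^C$ on compact subsets of $|z|<1$. Thus $G_\Psi=\int d\mu\,G_\psi$, and the level expansion of every field (\ref{class}) converges for $0<|z|<1$.

\subsection{Thin wedges}

For $\re t>-\epsilon/4$, the disk of radius $\epsilon/8$ about $r/2$ is embedded, so $|g|\ge\pi\epsilon/16$. Hence $U(t)=\log(6|g(z,t)|/\epsilon)$ is a positive harmonic function on this half plane. Harnack's inequality compares a wedge with the identity:
\begin{equation}\label{harnack}
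U(t)\le(1+4t/\epsilon)\,U(0),\qquad t\ge0 .
\end{equation}

Now fix $T$ and take real widths with $t\le T\epsilon$. By (\ref{modular}) and (\ref{harnack}) we have $U\le C/\epsilon$, and positivity gives $|\nabla U|\le4U/\epsilon\le C/\epsilon^2$. So $|g|$ changes by a bounded factor when $m$ varies in a disk of radius $\kappa\epsilon^2$. By (\ref{koebe}), $|X'|\asymp1/|g|$ between $y_1$ and $y_2$. Cauchy's estimate in (\ref{G}) yields
\begin{equation}\label{Gg}
|G_\psi(z)|\le C\,|g(z,t)|/\epsilon,\qquad t\le T\epsilon .
\end{equation}

\subsection{The neighborhood of a cusp}

Fix $T$ and a cusp $z_0$ of order $n$. Let $z=z_0e^{-s}$ with $|s|\le T\epsilon$, and let either $0\le t\le T\epsilon$, or $t$ be complex with $|t|\le\epsilon/4$. We claim that for small $\epsilon$
\begin{equation}\label{cusp}
|g(z,t)|\asymp\epsilon\,e^{\re\Phi(s,t)},\qquad\Phi(s,t)=\int_0^{\pi/n}\frac{2\pi\,d\sigma}{\omega(\sigma)},
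\end{equation}
where
\begin{equation}
\omega(\sigma)=2ns+\pi t\,w(\sigma),\qquad w(\sigma)=\sum_{j=0}^{n-1}\Big|\cos\Big(\sigma+\frac{2\pi j}n\Big)\Big| .
\end{equation}
Note that $2\le w\le n$ and $\int_0^{\pi/n}w\,d\sigma=2$. In particular $\re\omega\asymp|\omega|\asymp\epsilon$. The reason for (\ref{cusp}) is that a long tube separates the ghost from the closed string insertion. We first construct this tube, then compute its modulus, and then relate the modulus to $g$.

\paragraph{The tube.} Put $\zeta=e^{i\sigma}$ and $z_0=e^{i\pi k/n}$, where $k$ is coprime to $n$ and therefore odd. Cut $\Sigma$ along the seam and along the middle line of the wedge. What remains is a band of length $2\pi$ and thickness $\asymp\epsilon$. Each edge of the band is glued to itself, by
\begin{align}
\iota_1(\sigma)&=\pi+\frac{2\pi k}n+2is-\sigma,\\
\iota_2(\sigma)&=\pi-\sigma-i\pi t\,|\cos\sigma|+O(\epsilon^2).
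\end{align}
The first map is (\ref{seam}). The second is $y\to y\mp r$, where we used $dy/d\sigma=i/(\pi\cos\sigma)$. Here $|\cos\sigma|$ means the analytic function $\pm\cos\sigma$ on each half of the band. Any point at distance at least $\epsilon/4$ from the four fixed points $\zeta=\pm i,\pm iz$ is the center of an embedded disk of radius $\kappa\epsilon$.

At $\epsilon=0$ the two maps generate a dihedral group. It permutes the $2n$ arcs between consecutive multiples of $\pi/n$ simply transitively. Remove from the band a neighborhood of size $C\epsilon$ of each such multiple, with $C$ large. The remaining $2n$ pieces are glued cyclically. Placed side by side, they fill the region between a horizontal segment and its image under
\begin{equation}
(\iota_1\iota_2)^n(\sigma)=\sigma+i\omega(\sigma)+O(\epsilon^2)\pmod{2\pi}.
\end{equation}
Trimming the ends by $O(\epsilon)$, we get an annulus $\mathcal A\subset\Sigma$ whose boundary curves have length $O(\epsilon)$.

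The gluings preserve the parity of the multiples of $\pi/n$. So the two disks that form $\Sigma\setminus\mathcal A$ are $E_0$, made of the pieces near even multiples, and $E_1$, made of those near odd multiples. The point $y=r/2$ has $\sigma=O(\epsilon)$ and lies in $E_0$. The points $p_\pm$ have $\sigma=(k\pm\frac n2)\frac\pi n+O(\epsilon)$. They lie in $E_1$, because $4$ divides $n$.

\paragraph{Its modulus.} Introduce $u=\int d\sigma/\omega$, an approximate Fatou coordinate of the kind used in complex dynamics. The identification of the two long edges becomes $u\to u+i+e(u)$, where $e$ and $e'$ are $O(\epsilon)$. These edges are graphs of bounded slope over the real $u$ axis, since $\re\omega\asymp|\omega|$.

Parametrize the region by $u+\alpha(i+e(u))$, with $u$ on the lower edge and $0\le\alpha\le1$, and trim its ends along these segments. Sending this point to $u+i\alpha$ is a $(1+O(\epsilon))$-quasiconformal map of $\mathcal A$ onto a straight cylinder of unit circumference. That cylinder has length $\re\Phi/2\pi+O(1)$. Since $\re\Phi\asymp1/\epsilon$, we find
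\begin{equation}\label{mod}
2\pi\operatorname{mod}\mathcal A=\re\Phi+O(1).
\end{equation}

\paragraph{The value of $g$.} The function $X$ is single valued and univalent on the disk $E_0\cup\mathcal A$. Let $D_0$ be the diameter of $X(E_0)$, and let $D_1$ be its distance from the outer boundary of $X(\mathcal A)$. A plane annulus of large modulus contains a round annulus whose modulus is smaller by a bounded amount \cite[Theorem 2.1]{McMullen}. It follows that
\[
2\pi\operatorname{mod}\mathcal A=\log(D_1/D_0)+O(1).
\]

Each point of $\partial E_0$ is joined to $y=r/2$ by a path of length $O(\epsilon)$ on which $\rho\ge\kappa\epsilon$. Thus $|dX/d\sigma|\asymp1/|g|$ on $\partial E_0$. Together with Koebe's one-quarter theorem at $r/2$, this gives $D_0\asymp\epsilon/|g|$.

In the same way, $\partial E_1$ is joined to a loop of length $O(\epsilon)$ around $p_+$. By (\ref{chain}), $|dX/d\sigma|\ge\kappa/\epsilon$ on $\partial E_1$, and the one-quarter theorem gives $D_1\ge\kappa$. Also $D_1\le\frac12$, because $X$ is injective modulo $\mathbb Z$. Inserting these bounds in (\ref{mod}) proves (\ref{cusp}).

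\paragraph{Two consequences.} Write $s=\epsilon+i\theta$. For real $t\ge0$,
\[
\frac1{2n\epsilon}-\re\frac1\omega=\frac{\pi tw\re\omega+4n^2\theta^2}{2n\epsilon|\omega|^2}.
\]
So (\ref{Gg}) and (\ref{cusp}) imply, for real widths with $t\le T\epsilon$,
\begin{equation}\label{gain}
|G_\psi(z)|\le C\exp\Big(\frac{\pi^2}{n^2\epsilon}-\frac{\kappa t}{\epsilon^2}-\frac{\kappa\theta^2}{\epsilon^3}\Big).
\end{equation}

For very thin wedges, analyticity in $t$ removes the unknown bounded factor in (\ref{cusp}). The function $\log(g/g_0)-\Phi(s,t)+\Phi(s,0)$ is holomorphic in $|t|<\epsilon/4$, vanishes at $t=0$, and has bounded real part. By the Borel-Carath\'eodory inequality it is $O(t/\epsilon)$ for $|t|\le\epsilon/8$, and its derivative there is $O(1/\epsilon)$. Expanding $\Phi$ in $t$, we get
\begin{equation}
\log\frac g{g_0}=-\lambda t+O\Big(\frac t\epsilon+\frac{t^2}{\epsilon^3}\Big),\qquad\partial_t\log g=-\lambda+O\Big(\frac1\epsilon+\frac t{\epsilon^3}\Big),
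\end{equation}
where $\lambda=\pi^2/(ns)^2$.

By (\ref{koebe}), the function $gX'(y)$ is bounded for $|y-r/2|,|t|\le\kappa\epsilon$, and it equals one at $y=r/2$. Hence $gX'(y_j)=1+O(t/\epsilon)$. Likewise $\Delta X=m\chi/g$, where the average $\chi$ of $gX'$ between $y_1$ and $y_2$ obeys $\chi=1+O(t/\epsilon)$ and $\partial_m\chi=O(1/\epsilon)$. Substituting in (\ref{G}), we find for $0\le t\le\epsilon^{7/4}$
\begin{equation}\label{local}
G_\psi(z)=g_0(z)\,e^{-\lambda t}\Big[1+\lambda m+O\big(\epsilon^{1/2}(1+|\lambda|t)\big)\Big].
\end{equation}
The terms linear in $\lambda m$ cancel here, as they must, since $cKBc=Q(Bc)$.

\subsection{The neighborhood of $z=1$}

Let $z=e^{-s}$. There are numbers $0<\delta'\le\delta$ such that
\begin{equation}\label{one}
|G_\psi(z)-a_1-a_2|\le C|r|^C\,|s|^{\kappa/|r|}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] the widths are admissible and $|s|\le\delta t_*$;
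\item[(ii)] the widths are real, $|s|\le\delta'$ and $\epsilon\ge|s|^2/4$.
\end{itemize}
We use the coordinate $Y=y-\frac12$ in the gap between the holes at $y=0$ and $y=r$. Since $f(\zeta)+f(1/\zeta)=1$ for $\re\zeta>0$, the rule (\ref{seam}) glues the left side of the gap to its right side by
\begin{equation}\label{H}
H(Y)=t+\varphi_{2s}(Y),\qquad X(H(Y))=X(Y)+1 .
\end{equation}
Here $\varphi_{2s}$ is the flow for time $2s$ of $\zeta\partial_\zeta=\frac1\pi\cos(\pi Y)\partial_Y$. The functional equation continues $X$ across the seam. To be able to apply Cauchy's estimate in $m$, we allow $|\arg t|\le\pi/3$.

\paragraph{Case (i).} Put $\beta=(|s|/t_*)^{1/2}$ and $h=\frac1\pi\log(1/\beta)$, and define the parallelogram
\[
\Pi(h)=\{\alpha t+i\eta:\ 0\le\alpha\le1,\ |\eta|\le h\}.
\]
Near its left side, $H(Y)=Y+t+O(\beta t_*)$. For small $\delta$, therefore, $X$ extends to the $t_*/8$ neighborhood of $\Pi(h)$, and disks of radius $t_*/16$ in that neighborhood are embedded. On the $t_*/20$ neighborhood we get $|X'|\le C/t_*$. Near the left side, the function $R(Y)=X(Y)-Y/t$ then satisfies
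\[
R(Y+t)-R(Y)=X(Y+t)-X(H(Y))=O(\beta).
\]

Let $Y_0$ lie within $t_*/100$ of $\Pi(t_*)$. Shift $\Pi(h)$ horizontally by $\pm t_*/32$, so that $Y_0$ is inside it and at distance at least $\kappa t_*$ from its sides. Integrating around the shifted parallelogram,
\begin{equation}
R'(Y_0)=\oint\frac{dY}{2\pi i}\,\frac{\pi^2\,[R(Y)-R(Y_0)]}{t^2\sin^2\big(\pi(Y-Y_0)/t\big)} .
\end{equation}
The kernel has period $t$, and the integral of its modulus along a vertical side is $O(1/t_*)$. So the two vertical sides together contribute $O(\beta/t_*)$. On the other two sides, $|R(Y)-R(Y_0)|\le C(h+|t|)/t_*$, and the modulus of the sine is at least $\sinh(\kappa h/|t|)$. These sides contribute $O(|r|^2e^{-\kappa h/|r|}/t_*)$. Hence
\begin{equation}
|tX'(Y_0)-1|\le\mathcal E,\qquad\mathcal E=C|r|^3(|s|/t_*)^{\kappa/|r|}.
\end{equation}

Apply (\ref{chain}) to the segment from $0$ to $H(0)$, with its midpoint joined to $Y_0$. It gives $1/|X'(Y_0)|\le C|t||r|^C$. All this remains valid when $m$ varies in a disk of radius $\kappa t_*$. Consequently
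\[
\frac1{X'(y_j)}=t\big(1+O(|r|^C\mathcal E)\big),\qquad\Delta X=\frac mt+O(\mathcal E),\qquad\partial_m\Delta X=\frac{a_1+a_2}{t^2}+O\Big(\frac{\mathcal E}{t_*}\Big).
\]
Equation (\ref{G}) gives $G_\psi=a_1+a_2+O(t_*|r|^C\mathcal E)$, which implies (\ref{one}).

\paragraph{Case (ii).} By case (i) we may assume $|t|\le2|s|/\delta$, and by continuity $t\ne0$. Put $\omega_0=t+2s/\pi$, so that $|\omega_0|\asymp|s|$ and $\re\omega_0\ge|s|^2/2\pi$. In a box $|\re Y|\le C|s|$, $|\im Y|\le\eta_0$, we have
\[
H(Y)-Y=t+\frac{2s}\pi\cos\pi Y+O\big(|s|^2(|Y|+|s|)\big),\qquad\im\cos\pi Y=O(\eta_0|s|).
\]
Choosing first $\eta_0$ and then $\delta'$ small, we obtain in this box
\[
\re(H(Y)-Y)\ge\tfrac12\re\omega_0,\qquad|H(Y)-Y-\omega_0|\le\tfrac1{10}|\omega_0| .
\]

Take a point with $|\im Y|\le C|s|$ that lies within $\kappa|s|$ of the gap. Under $H$ or $H^{-1}$ it reaches the gap in at most $1+C\kappa/|s|$ steps. It cannot jump over the gap, because $H$ maps one side of the gap onto the other. Its total displacement is $O(|s|+\kappa)$, so for small $\kappa$ it stays in the box. Thus (\ref{H}) continues $X$ to all such points. Distinct points of one orbit are at least $\frac9{10}|\omega_0|$ apart, so disks of radius $\kappa|s|$ are embedded.

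Now (\ref{koebe}) and (\ref{chain}) give $|X'|\asymp1/|s|$ near the segments $[0,H(0)]$ and $[0,t]$. Hence $\Delta X=O(t/s)$ when $m$ varies in a disk of radius $\kappa t$, and so $\partial_m\Delta X=O(1/s)$. We conclude that $G_\psi=O(s)$. Since $a_1+a_2=O(s)$ as well, (\ref{one}) follows.

\section{The gauge invariant overlap: large level asymptotics}

Let $\Psi$ be a field (\ref{class}), and choose $\nu\ge0$ such that $|\mu|\{t\le x\}\le Cx^\nu$ for all $x>0$. Then $\int e^{-\lambda t}d|\mu|=O(\lambda^{-\nu})$ as $\lambda\to+\infty$. Define
\begin{equation}
\Lambda(\lambda)=\int d\mu\,(1+\lambda m)\,e^{-\lambda t}.
\end{equation}
For $\Psi=F_1\,cBF_2c\,F_3$ this is $F_1F_3\,(F_2-KF_2')$, evaluated at $K=\lambda$. Our first result is that, as $L\to\infty$ through even values,
\begin{equation}\label{main}
\boxed{\;A_L(\Psi)=\frac{e^{\pi\sqrt L/2}}{4L^{5/4}}\Big[\Lambda(L)\cos\frac{\pi L}4+o(L^{-\nu})\Big].\;}
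\end{equation}
Moreover, unless $\Lambda(\lambda)=o(\lambda^{-\nu})$, the unit circle is a natural boundary of $G_\Psi$. Equation (\ref{main}) says that level $L$ probes the string field at $K=L$.

To prove it, we evaluate
\begin{equation}\label{cauchy}
A_L=\int d\mu\oint\frac{dz}{2\pi i}\,z^{-L}G_\psi(z)
\end{equation}
on the circle $\epsilon=\pi/(4\sqrt L)$, where $|z|^{-L}=e^{\pi^2/(16\epsilon)}$. Any region of $z$ and of the widths in which
\begin{equation}\label{small}
|G_\psi(z)|\le Cr^C\exp\Big(\frac{\pi^2}{16\epsilon}-\kappa\epsilon^{-1/5}\Big)
\end{equation}
can be discarded, since its contribution is smaller than $e^{\pi\sqrt L/2}$ by more than any power of $L$. We discard regions in three steps.

First, by (\ref{crude}), there is a fixed $T$ such that (\ref{small}) holds on the whole circle for $t\ge T\epsilon$.

Second, let $t\le T\epsilon$. By (\ref{harnack}) and (\ref{Gg}), the bound (\ref{small}) holds wherever $U(0)\le\pi^2/[32(1+4T)\epsilon]$. At every other point of the circle, (\ref{modular}) provides a cusp with $n|s|\le C\epsilon$. Since $|s|\ge\epsilon$, only a fixed finite set of cusps can occur. Section 4.3 applies to each of them, with a larger value of $T$.

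Third, (\ref{gain}) eliminates the cusps with $n\ge8$. At the cusps with $n=4$ it eliminates everything outside
\begin{equation}\label{major}
t\le\epsilon^{7/4},\qquad|\theta|\le\epsilon^{7/5}.
\end{equation}

In the region (\ref{major}) we use (\ref{local}), with $\lambda=\pi^2/(16s^2)=L(1+O(\epsilon^{2/5}))$. It gives
\[
G_\psi=g_0\big[(1+Lm)e^{-Lt}+O(\epsilon^{2/5}e^{-Lt/4})\big].
\]
Widths with $t>\epsilon^{7/4}$ contribute less than any power of $1/L$ to $\Lambda(L)$. So the integral over $\mu$ gives $g_0[\Lambda(L)+o(L^{-\nu})]$, uniformly in $\theta$. We now insert (\ref{g04}) and use
\[
Ls+\frac{\pi^2}{16s}=\frac\pi2\sqrt L-\frac{L\theta^2}\epsilon+O(\epsilon^{1/5}).
\]
The integral over $\theta$ is Gaussian, and the cusp $z_0$ contributes
\[
z_0^{-L}\,\frac1{2\pi}\,\frac\epsilon\pi\sqrt{\frac{\pi\epsilon}L}\;e^{\pi\sqrt L/2}\big[\Lambda(L)+o(L^{-\nu})\big]=z_0^{-L}\,\frac{e^{\pi\sqrt L/2}}{16L^{5/4}}\big[\Lambda(L)+o(L^{-\nu})\big].
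\]
For even $L$ the four phases add up to $4\cos(\pi L/4)$. This proves (\ref{main}).

For the natural boundary, approach any cusp radially, so that $s=\epsilon$. Choose $T$ so large that the exponent in (\ref{crude}) is below $\pi^2/(2n^2\epsilon)$ for $t\ge T\epsilon$. Then (\ref{gain}) and (\ref{local}) give, as above,
\[
G_\Psi(z_0e^{-\epsilon})=g_0(z_0e^{-\epsilon})\big[\Lambda(\lambda)+o(\lambda^{-\nu})\big],\qquad\lambda=\frac{\pi^2}{n^2\epsilon^2}.
\]
By (\ref{cusp}), $|g_0|\asymp\epsilon\,e^{\pi^2/(n^2\epsilon)}$. Unless $\Lambda=o(\lambda^{-\nu})$, the function $G_\Psi$ is therefore unbounded near every cusp. Since cusps are dense, no continuation across the circle is possible.

We now turn to examples. The Erler-Schnabl solution has $\nu=1$ and $\Lambda=1/(1+\lambda)$. Jokel's solution also has $\nu=1$, and
\begin{equation}
\Lambda=\frac14\Big[\frac2{1+\lambda}+\Big(\frac1{1+\lambda}+\frac\lambda{(1+\lambda)^2}\Big)+\frac1{(1+\lambda)^2}\Big]=\frac1{1+\lambda}.
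\end{equation}
So both obey (\ref{ESJ}), and both have a natural boundary. Neither series is Ces\`aro summable of any order, since that would require polynomially bounded terms.

A faster power law in $K$ does not help. Consider the tachyon vacuum solutions of Okawa's form \cite{Okawa}
\[
\Psi=Fc\frac{KB}{1-F^2}cF,\qquad F^2=(1+K)^{-k},\qquad k=1,2,\dots
\]
After dropping the exact term $FcKBcF$, we have $F_1=F_3=F$ and $F_2=K/((1+K)^k-1)$. The poles of $F_2$ have negative real part, and $F_2\sim K^{1-k}$ at infinity. Thus (\ref{class}) holds, with $\nu=2k-1$ and $\Lambda\sim k\lambda^{1-2k}$. We find
\begin{equation}
A_L=\frac{k\,e^{\pi\sqrt L/2}}{4L^{2k+1/4}}\Big[\cos\frac{\pi L}4+o(1)\Big],
\end{equation}
and the series diverges for every $k$.

Finally, the field $\Psi=c$ has $\nu=0$ and $\Lambda=1$. For the Erler-Schnabl and Jokel solutions, (\ref{main}) therefore implies $LA_L(\Psi)/A_L(c)\to1$ along multiples of four. Table \ref{tab} lists this ratio, formed from the coefficients published in \cite{Arroyo} and the exact $A_L(c)$ of (\ref{g0}). All signs agree, and beyond level 12 both ratios decrease. The ratio for Jokel's solution is still far from its limit at level 24.

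\begin{table}[ht]
\centering
\caption{The published coefficients of \cite{Arroyo} compared with the asymptotic law.}
\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
$L$&$A_L(c)$&$LA_L(\Psi_{\rm ES})/A_L(c)$&$LA_L(\Psi_{\rm Jok})/A_L(c)$\\ \hline
8&$3/4$&1.18&1.42\\
12&$-3/2$&1.16&1.42\\
16&$11/4$&1.13&1.41\\
20&$-9/2$&1.10&1.37\\
24&$7$&1.08&1.33\\ \hline
\end{tabular}
\end{table}

\section{The gauge invariant overlap: convergence and resummation}

Let $S_k=A_0+A_2+\dots+A_{2k}$ be the overlap truncated at level $2k$. With $x=z^2$,
\begin{equation}\label{partial}
\sum_{k\ge0}(S_k-W)\,x^k=\frac{zG_\Psi(z)-W}{1-x}.
\end{equation}

We begin with a criterion for ordinary convergence. Suppose that $\mu$ has finite moments, as in (\ref{class}), and is supported on admissible widths with $a_1,a_2\ge a_0$ for some $a_0>0$. Then
\begin{equation}\label{conv}
\lim_{k\to\infty}S_k=W .
\end{equation}
Indeed, $d$ and $t_*$ are now bounded below. So (\ref{crude}) gives $|zG_\psi|\le C|r|^C$ in the whole unit disk, and case (i) of (\ref{one}) applies in a fixed neighborhood of $z=1$. Therefore
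\[
\Big|\frac{zG_\psi-a_1-a_2}{1-x}\Big|\le C|r|^C\,|1-x|^{\kappa/|r|-1},\qquad|x|<1 .
\]
The integral of the last factor over any circle $|x|=\text{const}<1$ is at most $C|r|$. After integration over $\mu$, we see that (\ref{partial}) belongs to the Hardy space $H^1$. The Taylor coefficients of an $H^1$ function are the Fourier coefficients of its integrable boundary value \cite{Duren}. They tend to zero by the Riemann-Lebesgue lemma, which proves (\ref{conv}).

To apply this to Schnabl's solution, we rewrite (\ref{sch}) level by level. Each Fock space coefficient of $\psi_m$ is a rational function of $r=m+2$, $\sin(\pi/r)$ and $\cos(\pi/r)$, and it tends to zero as $m\to+\infty$ \cite{Schnabl}. Being meromorphic at $m=\infty$, it tends to zero in every direction. In particular, the phantom term drops out of $A_L$. So does the term $m=0$, because
\[
-\partial_m\psi_m\big|_{m=0}=Q(\Omega^{1/2}Bc\,\Omega^{1/2}).
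\]
A Sommerfeld-Watson transformation of the remaining sum gives
\begin{equation}\label{SW}
A_L(\Psi_{\rm Sch})=-\sum_{m\ge1}\partial_mA_L(\psi_m)=\int_\Gamma\frac{dm}{2\pi i}\,\frac{\pi^2}{\sin^2\pi m}\,A_L(\psi_m).
\end{equation}
The contour $\Gamma$ consists of the two rays $\arg(m-\frac12)=\pm\pi/4$, and it is oriented upward.

The widths on $\Gamma$ are admissible, with $a_1=a_2=\frac12$. The measure in (\ref{SW}) decays exponentially, and its total mass is $\frac1{2\pi i}[-\pi\cot\pi m]_\Gamma=1$. Hence $W=1$, and (\ref{conv}) gives our second result,
\begin{equation}\label{schconv}
\boxed{\;\sum_{L\ge0}A_L(\Psi_{\rm Sch})=1 .\;}
\end{equation}
Here the limit $M\to\infty$ is taken first, at fixed level, which is the order used in the numerical work of \cite{KKT}. The Fock space components thus reproduce the full tadpole without the phantom term.

For the divergent series of section 5 we use the Euler means
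\begin{equation}
E_N=2^{-N}\sum_{k=0}^N\binom Nk S_k ,
\end{equation}
which require the string field only up to level $2N$. Our third result is that, for every field (\ref{class}),
\begin{equation}\label{euler}
\boxed{\;|E_N-W|\le C\int d|\mu|\;r^C\,N^{-\kappa/r}\ \longrightarrow\ 0\qquad(N\to\infty).\;}
\end{equation}

It suffices to prove the inequality for a single $\psi$. The limit then follows by dominated convergence. Substituting $x=\xi/(2-\xi)$ in (\ref{partial}) gives
\begin{equation}
J(\xi)\equiv\sum_{N\ge0}(E_N-W)\,\xi^N=\frac{zG_\psi(z)-W}{1-\xi}.
\end{equation}
The closed disk $|\xi|\le1$ is mapped into $|x|<1$, except for the point $\xi=1$. It therefore avoids all the cusps.

Near $\xi=1$ we have $|s|\asymp|1-\xi|$. The condition $|\xi|\le1$ reads $|e^s\cosh s|\ge1$, which implies $\epsilon\ge|s|^2/3$ for small $s$. Case (ii) of (\ref{one}) then holds on a disk of radius $\kappa|s|^2$ about $s$. Using Cauchy's estimate there, and the bound on compact sets from section 4.1 elsewhere, we get for $|\xi|\le1$
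\[
|J|\le Cr^C|1-\xi|^{\kappa/r-1},\qquad|J'|\le Cr^C|1-\xi|^{-3}.
\]
The first bound allows us to compute the $N$th coefficient of $J$ on the unit circle. The arc $|1-\xi|\le N^{-1/4}$ contributes $O(r^{C+1}N^{-\kappa/(4r)})$. On the rest of the circle, one integration by parts gives $O(r^CN^{-1/2})$. This proves (\ref{euler}).

For the Erler-Schnabl and Jokel solutions, $\mu$ decays exponentially in $t$. Splitting the integral in (\ref{euler}) at $r=\sqrt{\log N}$ gives
\begin{equation}
E_N=1+O\big(e^{-\kappa\sqrt{\log N}}\big).
\end{equation}
The coefficients published in \cite{Arroyo} give $E_{12}=0.977$ for the Erler-Schnabl solution and $E_{12}=0.966$ for Jokel's. The Pad\'e values reported there at the same level are $0.976$ and $0.972$. The two methods have similar accuracy at level 24, but the Euler means are now known to converge.

\section{Summary and discussion}

We have expressed the whole $L_0$ expansion of the gauge invariant overlap through one conformal map, equation (\ref{G}). Its behavior is governed by two separate parts of the unit circle.

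The points $z^4=-1$ control the growth of the terms. There a thin wedge state produces a long tube between the ghost and the closed string insertion, and this leads to the law (\ref{main}). The points $z=\pm1$ control the value of the sum. Euler summation sees only these, and so it recovers the analytic overlap for every field (\ref{class}). When the ghosts are kept a finite distance from the edges of the wedge, as in Schnabl's solution, no long tube forms and the series converges as it stands.

Several questions remain. Equation (\ref{main}) gives only an upper bound at levels $L\equiv2\pmod4$, where the leading term vanishes. We have not obtained a rate of convergence in (\ref{schconv}), and we do not claim that the bound (\ref{euler}) is optimal. We have also not decided whether the Pad\'e approximants converge. The point $z=1$ lies on a natural boundary, so an argument based on analytic continuation past that point is not available.

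It would be natural to apply the same method to the energy, where the surface contains two wedge states instead of one, and to the overlap in superstring field theory.

\end{document}
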